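\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathop{\bf E\/}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\mc}{\textsc{Graph-MC}\xspace}
\newcommand{\submp}{\textsc{Sub-MP}\xspace}
\newcommand{\symmp}{\textsc{Sub-MP-Sym}\xspace}
\newcommand{\monmp}{\textsc{Sub-MP-Mon}\xspace}

\begin{document}

\title{Below Three Halves: \\ Approximability of Symmetric Submodular Multiway Partition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal approximation factor for Submodular Multiway Partition with $k$
terminals is $2-2/k$. For symmetric cost functions the optimal factor is
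unknown. The best bounds have been a $(3/2-1/k)$-approximation, due to Chekuri
and Ene, and a value-oracle lower bound of $1.268$, due to Ene, Vondr\'ak and Wu.

We improve both. (1) The Lov\'asz relaxation can be rounded within a factor of
$1.482$ for any number of terminals, so $3/2$ is not the right constant.
(2) A $1.279$-approximation requires exponentially many value queries. This is
above the factor $1.2787$ that is achievable for Multiway Cut in graphs. The
same construction raises the lower bound for monotone cost functions from
$10/9$ to $1.203$.

Finally, we show that for symmetric functions and three terminals the optimal
factor is exactly $12/11$.
\end{abstract}

\section{Introduction}

This paper is about splitting a ground set among $k$ terminals when the cost
of each part is given by a submodular function. The function is accessed
through a value oracle. The general problem, introduced in \cite{ZNI05}, and
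the two special cases that concern us are the following.

\medskip
\noindent{\bf Submodular Multiway Partition} (\submp): {\em The input is a
submodular function $f:2^V\to\RR_+$ and distinct terminals $t_1,\dots,t_k\in V$.
Minimize $\sum_i f(P_i)$ over all partitions $(P_1,\dots,P_k)$ of $V$ with
$t_i\in P_i$.}

\medskip
\noindent{\bf Symmetric Submodular Multiway Partition} (\symmp): {\em The case
in which $f(S)=f(V\setminus S)$ for all $S$.}

\medskip
\noindent{\bf Monotone Submodular Multiway Partition} (\monmp): {\em The case
in which $f(S)\le f(T)$ whenever $S\subseteq T$.}

\medskip
The general problem is settled. Chekuri and Ene \cite{CE11} gave a
$2$-approximation by rounding a convex program, the {\em Lov\'asz relaxation}.
Ene, Vondr\'ak and Wu \cite{EVW} improved the factor to $2-2/k$ and proved that
any better factor needs exponentially many queries.

Their bounds do not meet for symmetric functions. For \symmp, the best
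algorithm has been the $(3/2-1/k)$-approximation of \cite{CE11}, and the best
lower bound has been the $1.268$ of \cite[Theorem 3.5]{EVW}. For \monmp, Bi,
Chandrasekaran and Joshi \cite{BCJ} proved an upper bound of $4/3$ and a lower
bound of $10/9$.

The best-known instance of \symmp is Multiway Cut in graphs (\mc), where $f$ is
a cut function. There the factor $3/2-1/k$ of C\u{a}linescu, Karloff and Rabani
\cite{CKR} was soon improved \cite{KKSTY}. After further work, including
\cite{BNS}, it now stands at $1.2787$ \cite{BHPZ}, while the integrality gap is
at least $1.2325$ \cite{CM}. For three terminals the gap is $12/11$
\cite{KKSTY,CCT}. These algorithms are analyzed one edge at a time. A general
symmetric function has no edges, and to our knowledge none of the improvements
over \cite{CKR} had been extended to it.

\medskip
\noindent{\bf Our contribution.}
We move both bounds for \symmp, and we close the gap between them when $k=3$.

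\medskip
\noindent{\bf Concrete results:}
\begin{itemize}
\item \symmp has a $1.482$-approximation for every $k$
(Theorem~\ref{thm:alg}). This is better than $3/2-1/k$ for all $k\ge56$.
\item For large $k$, a $1.279$-approximation for \symmp needs exponentially
many queries (Theorem~\ref{thm:sym}). Hence \symmp is strictly harder to
approximate than \mc, which the earlier bound did not show.
\item For large $k$, a $1.203$-approximation for \monmp needs exponentially
many queries (Theorem~\ref{thm:mon}).
\item For $k=3$, the optimal factor for \symmp is $12/11$
(Theorem~\ref{thm:three}). The previous upper bound was $7/6$.
\end{itemize}
We do not determine the optimal factor for \symmp with arbitrarily many
terminals. It remains open, between $1.279$ and $1.482$.

\medskip
\noindent{\bf Discussion.}
Two ideas are behind these results.

\noindent{\em Gaining from triple overlaps.}
The rounding of \cite{CE11} offers each terminal the elements on which its
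fractional value exceeds a common threshold. It then makes these sets disjoint
at no extra cost. Changing the distribution of the threshold, as is done for
graphs \cite{KKSTY,BNS}, is not enough in our analysis: an element split equally
among three terminals forces the factor $3/2$. In a graph, processing the
terminals in random order \cite{CKR} strictly lowers the cost where three sets
overlap. We prove an inequality that recovers part of this saving for every
symmetric submodular function (Lemma~\ref{lem:postpone}). It comes from letting
a random quarter of the terminals choose last.

\noindent{\em Tensor products as hard instances.}
Our lower bounds use the symmetry gap method \cite{V13,EVW} on the $k\times k$
grid of \cite{EVW}. The new ingredient is the rank function of a tensor product
of two Reed--Solomon codes. The same linear structure is familiar from
product-matrix regenerating codes \cite{RSK}. A fraction of a row already
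spans the whole row, while every small square subgrid is independent. So a
terminal saves little by giving up part of its row, and the elements that
nobody wants are still expensive.

\medskip
\noindent{\bf Organization.}
Section~\ref{sec:alg} contains the $1.482$-approximation.
Section~\ref{sec:hard} contains the lower bounds, with one calculation deferred
to Appendix~\ref{app}. Section~\ref{sec:three} treats three terminals.

\section{Approximation for Symmetric Submodular Multiway Partition}
\label{sec:alg}

\begin{theorem}\label{thm:alg}
\symmp has a randomized polynomial-time $1.482$-approximation. The number of
terminals is part of the input.
\end{theorem}

A symmetric submodular function attains its minimum at $\emptyset$. Subtracting
$f(\emptyset)$ can only make approximation harder, so we assume
$f(\emptyset)=f(V)=0$. Besides subadditivity, we use {\em posimodularity},
\[
 f(S)+f(T)\ge f(S\setminus T)+f(T\setminus S),
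\]
which is submodularity applied to $S$ and $V\setminus T$.

\medskip
\noindent{\bf The Lov\'asz relaxation.}
For $\by\in\RR^V$, let $\hat f(\by)=\int_{-\infty}^{\infty}f(\{v:y_v>s\})\,ds$.
This function is convex and positively homogeneous \cite{Lov}, and therefore
subadditive. It satisfies $\hat f(\one_S)=f(S)$. It does not change if we negate
$\by$ or add a constant to all coordinates. The relaxation is
\[
 \min\Big\{\sum_{i=1}^k\hat f(\bx_i)\ :\ \sum_{i=1}^k\bx_i=\one,\quad
 \bx_i\ge0,\quad x_{i,t_i}=1\Big\},
\]
and it can be solved in polynomial time \cite{CE11}. Fix a feasible solution of
value $\LP$. For $\theta\in[0,1)$, define
\begin{itemize}
\item $A_i(\theta)=\{v:x_{i,v}>\theta\}$;
\item $a(\theta)=\sum_i f(A_i(\theta))$, so that $\LP=\int_0^1a(\theta)\,d\theta$;
\item $N_\theta(v)=|\{i:v\in A_i(\theta)\}|$.
\end{itemize}
Functions applied to the vector $N_\theta$ act coordinatewise, and
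$y^+=\max(y,0)$.

\medskip
\noindent{\bf Uncrossing.}
If two sets $S,T$ of a family intersect, posimodularity gives
$f(S\setminus T)\le f(S)$ or $f(T\setminus S)\le f(T)$. We may therefore shrink
one of them, and repeat until the family is disjoint. This procedure, used in
\cite{CE11}, preserves the union and does not increase the total cost. An
element that lies in only one set stays in that set.

\medskip
\noindent{\bf Parameters.}
Let
\[
 \rho=1.482,\qquad \delta=\frac1{50},\qquad
 c=\frac{2-7\rho/6}{1/3-\delta}=0.8648\ldots
\]
Define
\[
 \varphi(\theta)=\begin{cases}
 0&0\le\theta<\delta,\\
 c&\delta\le\theta<1/3,\\
 \rho&1/3\le\theta\le1/2,\\
 \rho-\varphi(1-\theta)/2&1/2<\theta\le1,
 \end{cases}
 \qquad
 \mu(\theta)=\begin{cases}
 \frac43(\rho-c)&\delta\le\theta<1/3,\\
 0&\text{otherwise},
 \end{cases}
\]
and $\Phi(t)=\int_0^t\varphi$. Then $\Phi(1/3)=2-7\rho/6=0.271$,
$\Phi(1/2)=2-\rho$ and $\Phi(1)=1$, so $\varphi$ is a probability density.
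Since $\frac43(\rho-c)=0.8228\ldots<c$, we have
\begin{equation}\label{eq:budget}
 0\le\mu\le\varphi\qquad\text{and}\qquad\varphi+\tfrac34\mu\le\rho .
\end{equation}
Let $b(0)=0$, and let $b(n)=\frac12+(\frac14)^n-(\frac34)^n$ for $n\ge1$. This
sequence is nondecreasing, with
\[
 b(1)=b(2)=0,\qquad b(3)=\tfrac3{32},\qquad b(4)=\tfrac6{32}.
\]
Finally, define the {\em surplus vector}
\begin{equation}\label{eq:z}
 \bz=\int_0^1\Big((\rho-\varphi(\theta))\,|N_\theta-1|
 +\mu(\theta)\,b(N_\theta)\Big)\,d\theta\ \in\RR_+^V .
\end{equation}
The integrand is piecewise constant, so $\bz$ is easy to compute. It vanishes
on the terminals.

\medskip
\noindent{\bf Randomized rounding for the Lov\'asz relaxation.}
\begin{itemize}
\item Draw $\theta$ with density $\varphi$, and set $S_i=A_i(\theta)$ for all $i$.
\item With probability $\mu(\theta)/\varphi(\theta)$, perform the following
{\em postponement step}. Call each terminal {\em late} independently with
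probability $1/4$, and {\em early} otherwise. Uncross the late sets among
themselves. Then delete from each late set every element that lies in an early set.
\item Let $D(\theta)=\{v:z_v\ge1-\Phi(\theta)\}$. Uncross
$S_1,\dots,S_k,D(\theta)$, and add what is left of $D(\theta)$ to $S_1$.
\end{itemize}

\begin{theorem}\label{thm:round}
The rounding returns a feasible partition whose expected cost is at most
$\rho\cdot\LP$.
\end{theorem}

Theorem~\ref{thm:alg} follows. The plan is to show that the sets $S_i$ cost at
most $\rho\cdot\LP-\hat f(\bz)$, and that the remaining $\hat f(\bz)$ pays for
the uncovered elements. We begin with two elementary inequalities.

\begin{lemma}\label{lem:levels}
Let $T_1,\dots,T_n$ be sets with union $T$, and let $N=\sum_i\one_{T_i}$. Then
\[
 \sum_if(T_i)\ \ge\ f(T)+\hat f((N-1)^+)\ \ge\ \hat f(|N-1|).
\]
\end{lemma}

\begin{proof}
By subadditivity,
$\sum_if(T_i)\ge\hat f(N)=\sum_{r\ge1}f(\{N\ge r\})=f(T)+\hat f((N-1)^+)$.
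For the second inequality, use $f(T)=f(V\setminus T)$ and
$\one_{V\setminus T}+(N-1)^+=|N-1|$.
\end{proof}

\begin{lemma}\label{lem:delete}
Let $T_1,\dots,T_n$ be disjoint sets with union $X$. For every set $Y$,
\[
 \sum_if(T_i\setminus Y)\le\sum_if(T_i)-f(X)+f(X\setminus Y).
\]
\end{lemma}

\begin{proof}
Let $W_i=(X\setminus Y)\cup T_1\cup\dots\cup T_i$. Then $W_{i-1}\cup T_i=W_i$ and
$W_{i-1}\cap T_i=T_i\setminus Y$. Submodularity gives
$f(T_i)-f(T_i\setminus Y)\ge f(W_i)-f(W_{i-1})$. Sum over $i$.
\end{proof}

The next lemma is the main step. Its last term can be recombined with
Lemma~\ref{lem:levels}, and the gain is the extra summand $b(N_\theta)$.

\begin{lemma}\label{lem:postpone}
Fix $\theta$. After the postponement step,
\[
 \E\Big[\sum_if(S_i)\Big]\le\tfrac74\,a(\theta)
 -\hat f\big(\tfrac34|N_\theta-1|+b(N_\theta)\big).
\]
\end{lemma}

\begin{proof}
Let $X$ be the union of the late sets $A_i(\theta)$, and let $Y$ be the union of
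the early ones. Let $N'(v)$ be the number of early sets containing $v$. We apply
Lemma~\ref{lem:delete} to the uncrossed late sets, then posimodularity, and then
Lemma~\ref{lem:levels} to the early sets:
\begin{align*}
 \sum_if(S_i)&\le a(\theta)-f(X)+f(X\setminus Y)\\
 &\le a(\theta)+f(Y)-f(Y\setminus X)\\
 &\le a(\theta)+\sum_{i\text{ early}}f(A_i(\theta))
   -\hat f((N'-1)^+)-\hat f(-\one_{Y\setminus X}).
\end{align*}
Taking expectations and using subadditivity and convexity,
\[
 \E\Big[\sum_if(S_i)\Big]\le\tfrac74a(\theta)-\hat f(\by),
 \qquad\text{where}\quad
 \by=\tfrac34\one+\E\big[(N'-1)^+-\one_{Y\setminus X}\big].
\]
The constant $\frac34\one$ does not affect $\hat f$.

If $N_\theta(v)=0$, then $y_v=\frac34$. If $N_\theta(v)=n\ge1$, then
$\E[(N'(v)-1)^+]=\frac34n-1+(\frac14)^n$, and $v\in Y\setminus X$ with
probability $(\frac34)^n$. Thus $y_v=\frac34(n-1)+b(n)$. In both cases
$\by$ agrees with the vector in the statement.
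\end{proof}

We next check that the surplus at each element is at least the probability that
no $A_i(\theta)$ contains it.

\begin{lemma}\label{lem:surplus}
For every $v\in V$, we have $z_v\ge1-\Phi(\max_ix_{i,v})$.
\end{lemma}

\begin{proof}
Let $m=y_1\ge y_2\ge\cdots$ be the numbers $x_{i,v}$ in decreasing order, padded
with zeros. They sum to $1$, and $N_\theta(v)\ge j$ if and only if $\theta<y_j$.
Hence
\[
 \int_0^1|N_\theta(v)-1|\,d\theta=2(1-m),\qquad
 \int_0^1\varphi(\theta)|N_\theta(v)-1|\,d\theta=1-\Phi(m)+\sum_{j\ge2}\Phi(y_j).
\]
Put $\kappa=(\rho-c)/8=0.07713\ldots$ and $c'=c-\kappa=0.7877\ldots$.
Since $y_3\le1/3$, the values of $b$ give
\[
 \int_0^1\mu(\theta)\,b(N_\theta(v))\,d\theta\ge
 \kappa(y_3-\delta)^++\kappa(y_4-\delta)^+ .
\]
It therefore suffices to prove
\begin{equation}\label{eq:goal}
 \sum_{j\ge2}\Phi(y_j)-\kappa(y_3-\delta)^+-\kappa(y_4-\delta)^+
 +2-2\Phi(m)\le2\rho(1-m).
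\end{equation}
Note that $\Phi$ is convex on $[0,1/2]$ and $\Phi(0)=0$.

\smallskip
\noindent{\em Case $m\ge1/2$.} By convexity, $\sum_{j\ge2}\Phi(y_j)\le\Phi(1-m)$.
By the definition of $\varphi$ on $(1/2,1]$, we have
$2-2\Phi(m)=2\rho(1-m)-\Phi(1-m)$. This proves \eqref{eq:goal}.

\smallskip
\noindent{\em Case $m<1/2$.} For $j\ge3$ we have $\Phi(y_j)=c(y_j-\delta)^+$. So
the indices $j=3,4$ contribute $c'(y_j-\delta)^+$ each to the left side of
\eqref{eq:goal}. For $j\ge5$ we have $\kappa y_j\le\kappa/5<c\delta$, and hence
$\Phi(y_j)\le c'y_j$. If $y_3\le\delta$, all these contributions vanish. In either
case the indices $j\ge3$ contribute at most $c'(1-m-y_2-\delta)^+$ in total.

It remains to show that
\[
 G(m,y)=\Phi(y)+c'(1-m-y-\delta)^++2-2\Phi(m)-2\rho(1-m)
\]
is nonpositive for $0\le y\le m\le1/2$. Since $G$ is convex in $y$, we need only
consider $G(m,0)$ and $G(m,m)$. On $[0,1/3]$ both are increasing in $m$, with
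slope at least $2\rho-3c>0$. On $[1/3,1/2]$ both are convex in $m$, because
$\Phi$ is affine there. This leaves four values:
\begin{align*}
 G(\tfrac13,\tfrac13)&=2-\tfrac43\rho-\kappa(\tfrac13-\delta)=0.024-0.02417<0,\\
 G(\tfrac13,0)&=G(\tfrac13,\tfrac13)+\tfrac13c'-0.271<0,\\
 G(\tfrac12,\tfrac12)&=2-\Phi(\tfrac12)-\rho=0,\\
 G(\tfrac12,0)&=0.48\,c'-(2-\rho)<0.\qedhere
\end{align*}
\end{proof}

Without postponement, the terms with $\kappa$ are absent from \eqref{eq:goal}.
At the point $(\frac13,\frac13,\frac13)$ the inequality then reads
$2\le\frac43\rho$, whatever $\Phi$ is. This is the obstacle mentioned in the
introduction.

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Postponement preserves the union of the sets $S_i$, and it keeps $t_i$ in $S_i$
and in no other set. An element outside this union has
$\max_ix_{i,v}\le\theta$, so it lies in $D(\theta)$ by Lemma~\ref{lem:surplus}.
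Almost surely $\Phi(\theta)<1$, and then $D(\theta)$ contains no terminal. The
output is therefore feasible. Its cost is at most $\sum_if(S_i)+f(D(\theta))$,
where the $S_i$ are taken just before the last step.

Let $\sigma=\rho-\varphi-\frac34\mu$, which is nonnegative by \eqref{eq:budget}.
Lemmas~\ref{lem:postpone} and~\ref{lem:levels} give
\begin{align*}
 \E\Big[\sum_if(S_i)\Big]
 &\le\int_0^1\Big((\varphi+\tfrac34\mu)\,a
   -\mu\,\hat f\big(\tfrac34|N_\theta-1|+b(N_\theta)\big)\Big)\,d\theta\\
 &\le\rho\cdot\LP-\int_0^1\Big(\sigma\,\hat f(|N_\theta-1|)
   +\mu\,\hat f\big(\tfrac34|N_\theta-1|+b(N_\theta)\big)\Big)\,d\theta\\
 &\le\rho\cdot\LP-\hat f(\bz).
\end{align*}
The last line is subadditivity together with \eqref{eq:z}. Finally,
$1-\Phi(\theta)$ is uniform on $[0,1]$, so
$\E[f(D(\theta))]=\int_0^1f(\{v:z_v\ge s\})\,ds\le\hat f(\bz)$.
\end{proof}

\section{Hardness from the Symmetry Gap}
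\label{sec:hard}

Consider an instance of \submp in which $f$ is invariant under a group
$\mathcal G$ of permutations of $V$ that fix every terminal. A {\em symmetric
solution} assigns each element independently to a random terminal. Elements in
the same orbit must use the same distribution, and $t_i$ must go to $i$. Let
$\overline\opt$ be the least expected cost of a symmetric solution, and let
$\opt$ be the optimum of the instance. We use the following result, which
adapts the method of \cite{V13} to minimization.

\begin{theorem}[{\cite[Section 3]{EVW}; see also \cite{BCJ}}]\label{thm:gap}
For every constant $\alpha<\overline\opt/\opt$, an $\alpha$-approximation for
\submp with the same number of terminals requires exponentially many value
queries. If $f$ is symmetric or monotone, the same holds for \symmp or \monmp,
respectively.
\end{theorem}

For symmetric $f$, the two indistinguishable functions in that proof can be made
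exactly symmetric by averaging their values at $S$ and at its complement. This
preserves their closeness to the multilinear extension of $f$, and each new
query is simulated by two old ones.

\medskip
\noindent{\bf The symmetric instances.}
As in \cite{EVW}, the ground set is $V=[k]\times[k]$, the terminals are
$t_i=(i,i)$, and $\mathcal G$ is generated by transposition. Write $R_i$ and
$C_i$ for the $i$-th row and column.

Fix constants $0\le t<d<1$, and put $h=\lceil dk\rceil$ and
$\tau=\lfloor tk\rfloor$. Let $v_j=(1,j,\dots,j^{h-1})\in\RR^h$ for $j\ge1$. Any
$h$ of these vectors form a basis. Give the element $(i,j)$ the vector
$v_i\otimes v_j$. Give the terminal $(i,i)$ also the vectors $v_i\otimes v_j$ and
$v_j\otimes v_i$ for $k<j\le k+\tau$.

Let $r(S)$ be the dimension of the span of all vectors given to elements of $S$.
The function $r$ is monotone, submodular and invariant under transposition. It
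satisfies $r(V)=h^2$ and $r(R_i)\le h+\tau$.

\medskip
\noindent{\bf Symmetric solutions.}
Fix a symmetric solution, and let $(P_1,\dots,P_k)$ be the random partition it
produces. Following \cite{EVW}, call $(i,j)$ {\em unhappy} if it is assigned to
neither $i$ nor $j$. For $i\ne j$, let $p_{ij}$ be the probability that $(i,j)$
is assigned to $i$, and let $u_{ij}=u_{ji}$ be the probability that it is
unhappy. Set $p_{ii}=1/2$ and $u_{ii}=0$. Then
\begin{equation}\label{eq:simplex}
 p_{ij}+p_{ji}+u_{ij}=1\qquad\text{for all }i,j.
\end{equation}
Put $p_i=\frac1k\sum_jp_{ij}$ and $u_i=\frac1k\sum_ju_{ij}$.

Call the outcome {\em typical} if, for every $i$, each of $R_i$ and $C_i$ contains
$kp_i\pm k^{2/3}$ elements of $P_i$ and $ku_i\pm k^{2/3}$ unhappy elements. By
Hoeffding's inequality, the outcome is typical with probability $1-o(1)$. Here
and below, $o(1)$ refers to $k\to\infty$ and is uniform over symmetric solutions.

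\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item[(a)] For every partition, every $\ell$, and every $L\subseteq[k]$ with $|L|<h$,
\[
 r(P_\ell)\ge\min(|P_\ell\cap R_\ell|+\tau,h)+\min(|P_\ell\cap C_\ell|+\tau,h)-1
 +|P_\ell\cap(L\setminus\{\ell\})^2| .
\]
\item[(b)] Let $K\subseteq[k]$ have size $\alpha k$, and let $\xi=\min(1,d/\alpha)^2$,
with $\xi=1$ if $\alpha=0$. Then
\[
 \frac1{2k^2}\E\Big[\sum_\ell r(P_\ell)\Big]\ge
 \frac1k\sum_i\min(p_i+t,d)+\frac{\xi}{2k^2}\sum_{i,j\in K}u_{ij}-o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $W=v_\ell\otimes\RR^h+\RR^h\otimes v_\ell$. Its two summands intersect in
a line. So the vectors given to $P_\ell\cap(R_\ell\cup C_\ell)$ span a subspace
of $W$ whose dimension is at least the sum of the first three terms. The quotient
by $W$ is the tensor square of $\RR^h/\langle v_\ell\rangle$. The vectors $v_i$
with $i\in L\setminus\{\ell\}$ are independent modulo $v_\ell$. Their pairwise
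tensor products are therefore independent modulo $W$.

(b) Sum (a) over $\ell$. In a typical outcome, the first three terms for $\ell$
add up to $2k(\min(p_\ell+t,d)-o(1))$. The last terms together count every
unhappy element of $L\times L$. Choose $L$ to be a uniformly random subset of $K$
of size $\min(|K|,h-1)$. It contains any two given indices of $K$ with
probability at least $\xi-o(1)$.
\end{proof}

The next lemma turns a linear expression in the probabilities into a quadratic
form in a few variables.

\begin{lemma}\label{lem:price}
Split $[k]$ into classes $K_s$ of sizes $\alpha_sk$, and let $s(i)$ be the class
of $i$. For any real numbers $\pi_s$ and $\nu_{ss'}=\nu_{s's}$,
\[
 \frac1k\sum_i\pi_{s(i)}p_i+\frac1{2k^2}\sum_{i,j}\nu_{s(i)s(j)}u_{ij}
 \ \ge\ \frac12\sum_{s,s'}\alpha_s\alpha_{s'}\min(\pi_s,\pi_{s'},\nu_{ss'}).
\]
\end{lemma}

\begin{proof}
The left side equals
$\frac1{2k^2}\sum_{i,j}(\pi_{s(i)}p_{ij}+\pi_{s(j)}p_{ji}+\nu_{s(i)s(j)}u_{ij})$.
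By \eqref{eq:simplex}, each summand is a convex combination of its three
coefficients.
\end{proof}

\subsection{Hardness of Monotone Submodular Multiway Partition}

We start with the monotone case, where the function $r$ suffices by itself.

\begin{theorem}\label{thm:mon}
For every sufficiently large fixed $k$, a $1.203$-approximation for \monmp with
$k$ terminals requires exponentially many value queries.
\end{theorem}

\begin{proof}
Take $f=r$ with $d=0.85$ and $t=0.377$. The partition into rows shows that
\[
 \opt\le k(h+\tau)=2k^2(0.6135+o(1)).
\]
Given a symmetric solution, let $K_1=\{i:p_i<d-t\}$ have size $\alpha k$, and let
$K_2$ be its complement. Apply Lemma~\ref{lem:rank}(b) with $K=K_1$. Then apply
Lemma~\ref{lem:price} with $\pi_1=1$, $\nu_{11}=\xi$ and all other coefficients
zero. Up to $o(1)$, the expected cost divided by $2k^2$ is at least
\[
 \alpha t+(1-\alpha)d+\tfrac12\min(\alpha,d)^2 .
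\]
For $\alpha\le d$ this is at least $d-(d-t)^2/2>0.7381$. For $\alpha\ge d$ it is
at least $t+d^2/2>0.7381$. Since $0.7381/0.6135>1.203$,
Theorem~\ref{thm:gap} applies.
\end{proof}

\subsection{Hardness of Symmetric Submodular Multiway Partition}

\begin{theorem}\label{thm:sym}
For every sufficiently large fixed $k$, a $1.279$-approximation for \symmp with
$k$ terminals requires exponentially many value queries.
\end{theorem}

\noindent{\bf The symmetric instance.}
We add the connectivity function of $r$ to the instance of
\cite[Appendix A.1]{EVW}, and choose new parameters:
\[
 q=\tfrac16,\qquad w=0.418,\qquad d=q+\tfrac w4=0.2711\ldots,\qquad
 \omega=\tfrac wd=1.541\ldots,\qquad t=0 .
\]
Let $\gamma(s)=s-2(s-(1-q)k)^+$. For a row or column $\Lambda$, let
$g_\Lambda(S)=\gamma(k-|S\cap\Lambda|)$ if $S$ contains the terminal of $\Lambda$,
and $g_\Lambda(S)=\gamma(|S\cap\Lambda|)$ otherwise.

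This function is nonnegative and symmetric. It is also submodular. Indeed,
$\gamma$ is concave, so it is enough to check that the marginal value of the
terminal, $\gamma(k-s-1)-\gamma(s)$, is nonincreasing in $s$. This holds because
$\gamma$ has slope $1$ on $[0,k/2]$ and slope at least $-1$ everywhere.

Define
\[
 \lambda(S)=r(S)+r(V\setminus S)-h^2,\qquad
 f(S)=\sum_\Lambda g_\Lambda(S)+\omega\,\lambda(S),
\]
where $\Lambda$ ranges over all $2k$ rows and columns. Both $\lambda$ and $f$ are
nonnegative, symmetric, submodular and invariant under transposition.

\medskip
\noindent{\bf Computing the symmetry gap.}
In the partition into rows, the functions $g_{R_i}$ contribute nothing. Each
$g_{C_j}$ contributes $\gamma(k-1)+(k-1)=(2-2q)k$, and $\lambda(R_i)\le h$.
Therefore
\[
 \opt\le2k^2\big(1-q+\tfrac w2+o(1)\big).
\]
We prove the following bound in Appendix~\ref{app}.

\begin{lemma}\label{lem:symopt}
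$\overline\opt\ge2k^2\big(\frac43-o(1)\big)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
We have $\frac43\big/\big(1-q+\frac w2\big)=1.2791\ldots$, so the claim follows
from Lemma~\ref{lem:symopt} and Theorem~\ref{thm:gap}.
\end{proof}

\section{Three Terminals}
\label{sec:three}

For three terminals we use the mixture of ball cuts and corner cuts that Karger
et al.\ \cite{KKSTY} designed for graphs. Their ball cuts resolve overlaps at
random. We observe that uncrossing can be used instead, with the same bound.

\begin{theorem}\label{thm:three}
\symmp with three terminals has a randomized polynomial-time
$12/11$-approximation. For every fixed $\epsilon>0$, a
$(12/11-\epsilon)$-approximation requires exponentially many value queries.
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sec:alg} and two roundings.

In the first, choose $s$ uniformly in $(0,1/3)$. Let
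$(\theta_1,\theta_2,\theta_3)$ be $(\frac23-2s,\frac13+s,s)$ or
$(\frac23-2s,s,\frac13+s)$, with equal probability. Each $\theta_i$ is uniform on
$(0,2/3)$, and the three sum to $1$. An element $v$ outside all three sets
$A_i(\theta_i)$ would have $x_{i,v}=\theta_i$ for every $i$, which has probability
zero. Uncrossing these sets thus gives a feasible partition. Its expected cost
is at most $\frac32\int_0^{2/3}a(\theta)\,d\theta$.

In the second, choose $\theta$ uniformly in $(2/3,1)$ and $j$ uniformly in
$\{1,2,3\}$. Give $A_i(\theta)$ to each terminal $i\ne j$, and give everything
else to $j$. By symmetry and subadditivity, the cost is at most
$2\sum_{i\ne j}f(A_i(\theta))$. The expected cost is therefore at most
$4\int_{2/3}^1a(\theta)\,d\theta$.

Using the first rounding with probability $8/11$ and the second with probability
$3/11$ gives expected cost at most $\frac{12}{11}\LP$.

For the lower bound, there are graphs with three terminals on which the
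relaxation of \cite{CKR} has integrality gap arbitrarily close to $12/11$
\cite{KKSTY,CCT}. For \mc this relaxation is the Basic LP
\cite[Section 5]{EVW}. By \cite[Theorem 6.1]{EVW}, such a graph yields a
three-terminal \mc instance, invariant under a group that fixes the terminals,
for which $\overline\opt/\opt$ is at least that integrality gap. Cut functions
are symmetric, so Theorem~\ref{thm:gap} applies.
\end{proof}

\appendix

\section{Missing proofs from Section~\ref{sec:hard}}
\label{app}

We prove Lemma~\ref{lem:symopt}. Fix a symmetric solution, and let $Z$ be its
expected cost divided by $2k^2$. We must show that $Z\ge\frac43-o(1)$. Note that
$\frac43=2-4q$, and that $p_i\le1-u_i$ by \eqref{eq:simplex}.

\medskip
\noindent{\bf The cost of a row or column.}
Let $\Lambda$ be $R_i$ or $C_i$, and let $n_\ell=|P_\ell\cap\Lambda|$. At most one
$n_\ell$ exceeds $(1-q)k$, so
\[
 \sum_\ell g_\Lambda(P_\ell)=2k-2\max(n_i,qk)
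 -2\Big(\max_{\ell\ne i}n_\ell-(1-q)k\Big)^+ .
\]
For $\ell\ne i$, all but at most one element of $P_\ell\cap\Lambda$ is unhappy. In
a typical outcome, the sum above is therefore at least
$k\big(2-2\max(p_i,q)-2(u_i-1+q)^+-o(1)\big)$. Including the share of the rank
term that belongs to $i$, we define
\[
 e_i=2-2\max(p_i,q)-2(u_i-1+q)^++\omega\min(p_i,d).
\]

\medskip
\noindent{\bf The rank term.}
If $h$ different rows each contain at least $h$ elements outside $P_\ell$, then
$r(V\setminus P_\ell)=h^2$. In that case
\begin{equation}\label{eq:span}
 \lambda(P_\ell)=r(P_\ell).
\end{equation}
Let $H=\{i:u_i\le0.72\}$. We consider two cases.

\subsection{Few indices lie in $H$}

Suppose that $|H|<0.28k$. If \eqref{eq:span} fails for $\ell$, then more than
$k-h$ rows each contain more than $k-h$ elements of $P_\ell$. Since $h<k/2$, this
happens for at most one $\ell$. For that part we use $\lambda\ge0$, and for the
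others we use Lemma~\ref{lem:rank}(a) with $L=\emptyset$. This gives
\[
 Z\ge\frac1k\sum_ie_i-o(1).
\]

Let $\psi(p)=4q-2\max(p,q)+\omega\min(p,d)$. This function is concave, and
\[
 e_i-\tfrac43=\psi(p_i)-2\big(q-(1-u_i)\big)^+ .
\]
For $i\in H$ the last term is zero. For $i\notin H$ we have
$p_i\le1-u_i<0.28$. Since $\psi(0)=2q$ and $\psi(0.28)>2q$, concavity gives
$\psi(p_i)\ge2q$. Thus
\[
 e_i-\tfrac43\ge2\min(q,1-u_i)\ge1.1\,(1-u_i)\qquad(i\notin H).
\]
By \eqref{eq:simplex}, $\sum_{i,j\in H}p_{ji}\le|H|^2/2$, and so
\[
 \sum_{i\notin H}(1-u_i)\ge\frac1k\sum_{j\in H}\sum_{i\notin H}p_{ji}
 \ge\sum_{j\in H}(p_j-0.14).
\]
Combining these bounds,
\[
 \sum_i\big(e_i-\tfrac43\big)\ge\sum_{j\in H}\big(\psi(p_j)+1.1(p_j-0.14)\big).
\]
Each summand on the right is concave in $p_j$. It is positive at $p_j=0$, where
it equals $\frac13-0.154$, and at $p_j=1$, where it equals
$w-\frac43+0.946$. The sum is therefore nonnegative, as required.

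\subsection{Many indices lie in $H$}

Suppose that $|H|\ge0.28k$. In a typical outcome, for every $\ell$ and every
$i\in H\setminus\{\ell\}$, row $R_i$ has at least $(0.28-o(1))k\ge h$ elements
outside $P_\ell$. So \eqref{eq:span} holds for all $\ell$. In every outcome we
have $\lambda\ge0$ and $\sum_\ell r(P_\ell)\le k^2$. Hence
\[
 \E\Big[\sum_\ell\lambda(P_\ell)\Big]\ge\E\Big[\sum_\ell r(P_\ell)\Big]-o(k^2).
\]

Split $[k]$ into four classes, on each of which $e_i$ is affine:
\[
\begin{array}{c|l|l}
 \text{class}&\text{condition}&e_i\\ \hline
 K_0&u_i>1-q&4-4q+\omega p_i-2u_i\\
 K_1&u_i\le1-q,\ p_i<q&2-2q+\omega p_i\\
 K_2&q\le p_i<d&2+(\omega-2)p_i\\
 K_3&p_i\ge d&2+w-2p_i
\end{array}
\]
Let $\alpha_s=|K_s|/k$. Since $K_0$ is disjoint from $H$, we have
$\alpha_0\le0.72$. Lemma~\ref{lem:rank}(b) with $K=K_0\cup K_1$ gives
\[
 Z\ge\frac1k\sum_ie_i+\frac{\omega\xi}{2k^2}\sum_{i,j\in K}u_{ij}-o(1),
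 \qquad \xi=\min\Big(1,\frac d{\alpha_0+\alpha_1}\Big)^2 .
\]
Apply Lemma~\ref{lem:price} with
\[
 (\pi_0,\pi_1,\pi_2,\pi_3)=(\omega,\omega,\omega-2,-2),\qquad
 \nu_{ss'}=\omega\xi\,[s,s'\le1]-2[s=0]-2[s'=0],
\]
where $[\cdot]$ denotes an indicator. As $0<\omega<2$, the numbers
$2+\min(\pi_s,\pi_{s'},\nu_{ss'})$ form the matrix
\[
 \begin{pmatrix}
 \omega\xi-2&\omega\xi&0&0\\
 \omega\xi&\omega\xi+2&\omega&0\\
 0&\omega&\omega&0\\
 0&0&0&0
 \end{pmatrix}.
\]
Add the constant terms from the table and substitute
$\alpha_3=1-\alpha_0-\alpha_1-\alpha_2$. Up to $o(1)$, we obtain
\begin{align*}
 Z\ \ge\ &1-q^2+(\alpha_1-q)^2+\alpha_0(2-4q-w-\alpha_0)+w(1-\alpha_1-\alpha_2)\\
 &+\frac\omega2\Big(\min(\alpha_0+\alpha_1,d)^2+2\alpha_1\alpha_2+\alpha_2^2\Big).
\end{align*}
Because $2-4q-w>0.72\ge\alpha_0$, the right side does not increase when we
replace $\alpha_0$ by $0$. We do so, and recall that $\omega d=w$.

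If $\alpha_1\le d$, put $y=\alpha_1+\alpha_2$. The bound is at least
\[
 1-q^2+w(1-y)+\tfrac\omega2y^2\ \ge\ 1-q^2+w\big(1-\tfrac d2\big).
\]
If $\alpha_1>d$, then $\omega\alpha_1\alpha_2\ge w\alpha_2$, and the bound is at
least
\[
 1-q^2+(\alpha_1-q)^2+w\big(1-\alpha_1+\tfrac d2\big)\ \ge\
 1-q^2+w\big(1-\tfrac d2\big).
\]
Here we used $(\alpha_1-q)^2-w\alpha_1\ge-wq-w^2/4=-wd$.

Finally, $1-q^2+w(1-d/2)=1.3335\ldots>\frac43$. This proves
Lemma~\ref{lem:symopt}.\qed

\end{document}
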